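\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\bfE}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\title{Dirichlet, Bad and Singular\\ via continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

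\begin{document}
\maketitle

\begin{abstract}
Beresnevich, Guan, Marnat, Ram\'{\i}rez and Velani proved that in dimension
$n\ge2$ there are continuum many Dirichlet improvable points that are neither
badly approximable nor singular. In their theorem all $n$ ordinary exponents
are prescribed, and the Dirichlet constant is prescribed up to a factor
depending on $n$. Their proof rests on Roy's realisation theorem in the
parametric geometry of numbers. We give a short direct proof in which the
points are limits of $n$ interlaced continued fractions. It needs little more
than linear algebra, and it prescribes the Dirichlet constant exactly.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

This paper gives an elementary proof of the main theorem of \cite{BGMRV}, which
concerns three sets attached to Dirichlet's theorem. We begin with these sets.
Write $\|\cdot\|$ for the maximum norm, and for $\bx\in\R^n$ and $N\ge1$ put
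\[
\psi_\bx(N):=\min\{|\bq\cdot\bx+p| \,:\, \bq\in\Z^n,\ p\in\Z,\ 0<\|\bq\|\le N\}.
\]

\begin{thm}[Dirichlet]
We have $\psi_\bx(N)\le N^{-n}$ for all $\bx\in\R^n$ and $N\in\N$.
\end{thm}

For $\eps\in(0,1)$, let $\DI_n(\eps)$ consist of those $\bx$ for which
$\psi_\bx(N)\le\eps N^{-n}$ whenever $N$ is large. The sets of \emph{Dirichlet
improvable}, \emph{singular} and \emph{badly approximable} points are
\[
\DI_n:=\bigcup_{0<\eps<1}\DI_n(\eps),\qquad
\Sing_n:=\bigcap_{0<\eps<1}\DI_n(\eps),\qquad
\Bad_n:=\Big\{\bx:\liminf_{N\to\infty}N^n\psi_\bx(N)>0\Big\}.
\]
It is classical that the same three sets arise if one starts from simultaneous
approximation; see \cite[Theorem~2]{DS2} for the first and
\cite[Chapter~V]{Cas} for the other two. The \emph{Dirichlet constant} of $\bx$
is
\[
\Theta(\bx):=\limsup_{N\to\infty}N^n\psi_\bx(N).
\]
Thus $\bx\in\DI_n(\eps)$ if $\Theta(\bx)<\eps$, and $\bx\notin\DI_n(\eps)$ if
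$\Theta(\bx)>\eps$.

By results of Khintchine and of Davenport \& Schmidt \cite{DS1}, we have
$\DI_1=\Bad_1\cup\Sing_1$. It was shown in \cite{BGMRV} that the corresponding
equality fails for every $n\ge2$. Direct proofs of this failure are now known.
Schleischitz \cite{Sch1,Sch2} used lacunary series to show that every value in
$[0,1]$ is the Dirichlet constant of a Liouville vector. Extensions to matrices
and to other norms are due to Hussain, Schleischitz \& Ward \cite{HSW} and to
Agin \& Weiss \cite{AW}. The main theorem of \cite{BGMRV}, however, also
prescribes the exponents of approximation by rational subspaces of every
dimension. As far as we know, these later constructions do not recover that
part of it.

\subsection{The setup and main results}

Let $L\subset\R^n$ be a rational affine subspace. Its \emph{height} $H(L)$ is
the covolume of the lattice of integer points in the linear span of
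$L\times\{1\}\subset\R^{n+1}$. We write $\dist(\bx,L)$ for the distance from
$\bx$ to $L$ in the maximum norm.

\begin{definition}\label{def-exp}
Let $0\le d\le n-1$. The exponent $\omega_d(\bx)$ is the supremum of those
$\omega$ such that, for arbitrarily large $N$, some rational affine subspace
$L$ of dimension $d$ satisfies
\begin{equation}\label{e-exp}
H(L)\le N\qquad\text{and}\qquad H(L)\dist(\bx,L)\le N^{-\omega}.
\end{equation}
We put $\bfE_n^d(\tau):=\{\bx\in\R^n:\omega_d(\bx)=\tau\}$ and
$\omega_d:=(d+1)/(n-d)$.
\end{definition}

Call $(\tau_0,\dots,\tau_{n-1})\in[0,\infty]^n$ \emph{admissible} if
$\tau_0\ge1/n$ and
\begin{equation}\label{e-adm}
\frac{d\,\tau_d}{\tau_d+d+1}\ \le\ \tau_{d-1}\ \le\ \frac{(n-d)\tau_d-1}{n-d+1}
\qquad(1\le d\le n-1),
\end{equation}
where the outer terms are read as $d$ and $\infty$ when $\tau_d=\infty$. These
are the transference inequalities of Schmidt \cite{SchH} and Laurent
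\cite{Lau}, which Roy \cite{RoySpec} showed to be optimal. As in \cite{BGMRV},
we index by codimension and put
\[
\theta_k:=\frac1{1+\tau_{n-k}}\in[0,1]\qquad(1\le k\le n).
\]
With $k=n-d$, the right inequality in \eqref{e-adm} rearranges to
$\theta_k/k\le\theta_{k+1}/(k+1)$ and the left one to
$(1-\theta_k)/(n+1-k)\le(1-\theta_{k+1})/(n-k)$. So admissibility says that
\begin{equation}\label{e-theta}
\frac{\theta_1}{1}\le\frac{\theta_2}{2}\le\dots\le\frac{\theta_n}{n}\le\frac1{n+1}
\qquad\text{and}\qquad
\frac{1-\theta_1}{n}\le\frac{1-\theta_2}{n-1}\le\dots\le\frac{1-\theta_n}{1}.
\end{equation}

The theorem to be proved is \cite[Theorem~1.5]{BGMRV}.

\begin{thm}[Beresnevich, Guan, Marnat, Ram\'{\i}rez \& Velani]\label{thm-old}
Let $n\ge2$, let $\eps\in(0,1)$ and let $(\tau_0,\dots,\tau_{n-1})$ be
admissible. Then there are continuum many points in
\[
\left(\bigcap_{d=0}^{n-1}\bfE_n^d(\tau_d)\cap
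\Big(\DI_n(\eps)\smallsetminus\DI_n\big(\eps e^{-10(n+1)^2(n+10)}\big)\Big)\right)
\smallsetminus(\Bad_n\cup\Sing_n).
\]
In particular, there are continuum many points in
$(\DI_n\cap\bfE_n^d(\tau))\smallsetminus(\Bad_n\cup\Sing_n)$ whenever
$0\le d\le n-1$ and $\tau\ge\omega_d$.
\end{thm}

We obtain it from the following sharper statement.

\begin{thm}\label{thm-new}
Let $n\ge2$, let $c\in(0,1)$ and let $(\tau_0,\dots,\tau_{n-1})$ be admissible.
Then there is a point $\bx\in\R^n\smallsetminus\Bad_n$ with
\[
\Theta(\bx)=c\qquad\text{and}\qquad\omega_d(\bx)=\tau_d\quad(0\le d\le n-1).
\]
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm-new} implies Theorem~\ref{thm-old}]
Each $c$ strictly between $\eps e^{-10(n+1)^2(n+10)}$ and $\eps$ gives a point
of the displayed set, and different values of $c$ give different points. For
the last assertion, let $k\mapsto\theta_k$ be the piecewise linear function
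with vertices $(0,0)$, $(n-d,\,1/(1+\tau))$ and $(n+1,1)$. It is convex because
$\tau\ge\omega_d$. Hence it satisfies \eqref{e-theta} and gives an admissible
tuple with $\tau_d=\tau$.
\end{proof}

The proof in \cite{BGMRV} builds a family of generalised $(n+1)$-systems and
turns them into points by means of Roy's realisation theorem
\cite{Roy,RoySpec}. We use neither that theorem nor any lemma of \cite{BGMRV}.
Instead we run $n$ continued fraction recurrences, one for each coordinate
direction, which share a single `previous convergent'. The partial quotients
grow fast enough for the directions of the convergents to converge. This makes
the limit point easy to analyse, and makes the estimate of its Dirichlet
constant asymptotically exact.

\begin{remark}
Several ingredients come from earlier work. The recurrence \eqref{e-rec} is the
integer analogue of the one used over function fields by Roy \& Waldschmidt
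\cite[\S3.2]{RW}, which simplifies a step of \cite{Roy}. Constructing points
from almost orthogonal bases with widely spaced norms is the method of Roy
\cite{RoyReg}. Lemma~\ref{lem-exp} is a hands-on case of the known link between
exponents and compound bodies; compare \cite{BL} and
\cite[Proposition~3.1]{RoySpec}. Our levels play the part of the systems of
Schmidt \& Summerer \cite{SS}. The idea of visiting extremal shapes in turn is
taken from \cite{RoySpec,BGMRV}. What we add is the observation that for this
problem the bare recurrence suffices over $\Z$, together with the tuning
\eqref{e-kappa} and the explicit schedule of \S\ref{sec-proof}.
\end{remark}

\section{Preliminaries}

In this section we attach a point of $\R^n$ to a simple combinatorial object,
and read off its Diophantine properties from that object. Fix $n\ge2$ and
$c\in(0,1)$.

\subsection{Interlaced continued fractions}

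\begin{definition}
Consider $n+1$ integers $h_0,\dots,h_n$, called \emph{levels}, all initially
$0$. For $1\le r\le n$ and an integer $v>\max\{h_0,h_r\}$, the \emph{move}
$(r,v)$ is the replacement
\[
(h_0,h_r)\ \longmapsto\ (h_r,v),
\]
the other levels being unchanged. We call $r$ its \emph{index} and $v$ its
\emph{target}. A \emph{schedule} is a sequence of moves in which every index
occurs infinitely often. \emph{State} $\nu$ is the situation after $\nu$ moves.
\end{definition}

In any schedule all the levels tend to infinity. Also, each $v\ge1$ is the
target of at most $n$ moves, at most one for each index.

We first choose some constants. For a real $n\times n$ matrix $U$ with rows
$\bu_1,\dots,\bu_n$ and positive determinant, define $\kappa(U)>0$ by
\begin{equation}\label{e-kappa}
c\,\kappa(U)^{n-1}=\frac{\|\bu_1\|^n}{\det U}.
\end{equation}
This is where $n\ge2$ is needed. The function $\kappa$ is continuous and
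exceeds $1$ at the identity. So we may fix $\delta\in(0,1)$ such that on the
compact set
\[
\cU:=\Big\{U:\ \sum_{i=1}^n\|\bu_i-\be_i\|\le\delta\Big\}
\qquad\text{we have}\qquad
\det U>0\quad\text{and}\quad\kappa(U)>\frac{1+\delta}{1-\delta}.
\]
Here $\be_i$ are the standard basis vectors. Put $R:=\max_\cU\kappa$ and
$K:=1+4nR/\delta$.

Now fix a schedule. We identify the affine form $f(\bz)=\bq\cdot\bz+p$ on
$\R^n$ with $(\bq,p)\in\R^{n+1}$, and call $\bq$ its \emph{linear part}. To
each state we attach a basis $f_0,\dots,f_n$ of $\Z^{n+1}$ and positive
integers $Y_0,\dots,Y_n$. We write $\bq_i$ for the linear part of $f_i$, put
$\bu_i:=\bq_i/Y_i$, and let $U$ be the matrix with rows $\bu_1,\dots,\bu_n$. In
state $0$ take
\[
f_0=1,\qquad f_i(\bz)=z_i\quad(1\le i\le n),\qquad Y_0=\dots=Y_n=1.
\]
The move $(r,v)$ acts by
\begin{equation}\label{e-rec}
(f_0,f_r)\longmapsto(f_r,\ mf_r+f_0),\qquad
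(Y_0,Y_r)\longmapsto(Y_r,\ mY_r),\qquad
m:=\big\lceil\kappa_rK^{v^2}/Y_r\big\rceil,
\end{equation}
where $\kappa_1:=1$ and $\kappa_r:=\kappa(U)$ for $r\ge2$. It clearly takes a
basis to a basis. Its effect on the vectors $\bu_i$ is
\begin{equation}\label{e-u}
(\bu_0,\bu_r)\longmapsto(\bu_r,\ \bu_r+\eta\bu_0),
\qquad\text{where}\quad Y':=mY_r\quad\text{and}\quad\eta:=Y_0/Y'.
\end{equation}

From now on $h_i,f_i,\bq_i,Y_i,U$ refer to state $\nu$, while $r,v,Y',\eta$
refer to the move from state $\nu$ to state $\nu+1$. The symbols $o(\cdot)$ and
$\sim$ refer to $\nu\to\infty$. Constants implied by $\ll$, $\asymp$ and
$O(\cdot)$ depend only on $n$, $c$, $\delta$ and the schedule.

\begin{lemma}\label{lem-dir}
In every state we have $U\in\cU$, so that the recursion is well defined, and
\begin{equation}\label{e-bounds}
\|\bu_i\|\le2,\qquad K^{h_i^2}\le Y_i\le2RK^{h_i^2}\qquad(0\le i\le n).
\end{equation}
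Moreover $\eta\le1/2$ and $\eta\to0$, the matrices $U$ converge to some
$U_\infty\in\cU$, and
\begin{equation}\label{e-asym}
Y_1\sim K^{h_1^2},\qquad Y_i\sim\kappa(U_\infty)K^{h_i^2}\quad(2\le i\le n).
\end{equation}
\end{lemma}

\begin{proof}
State $0$ satisfies $U\in\cU$ and \eqref{e-bounds}. Suppose that the same is
true of all states up to $\nu$. As $h_0,h_r\le v-1$ and $(v-1)^2\le v^2-v$,
both $Y_0$ and $Y_r$ are at most $2RK^{-v}K^{v^2}$. Also $1\le\kappa_r\le R$
and $\kappa_rK^{v^2}\le Y'<\kappa_rK^{v^2}+Y_r$. Therefore
\begin{equation}\label{e-step}
\eta\le2RK^{-v}\le\frac12\qquad\text{and}\qquad
1\le\frac{Y'}{\kappa_rK^{v^2}}\le1+2RK^{-v}\le2.
\end{equation}
By \eqref{e-u}, the move displaces one row of $U$ by at most
$2\eta\le4RK^{-v}$. So the total displacement caused by the first $\nu+1$ moves
is at most
\[
n\sum_{v\ge1}4RK^{-v}=\frac{4nR}{K-1}=\delta.
\]
Hence $U\in\cU$ and \eqref{e-bounds} hold in state $\nu+1$, which completes the
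induction. The displacements are summable, so $U$ converges. Since
$v\to\infty$, the remaining claims follow from \eqref{e-step}, applied in the
case of \eqref{e-asym} to the latest move with the relevant index.
\end{proof}

In state $\nu$ put
\[
D:=Y_1\cdots Y_n,\qquad
\Delta:=\det(\bq_1,\dots,\bq_n)=D\det U\asymp D,\qquad
T_\nu:=Y_0D,
\]
and let $\bx_\nu$ be the unique common zero of $f_1,\dots,f_n$. By
\eqref{e-rec},
\begin{equation}\label{e-T}
T_{\nu+1}=Y'D=T_\nu/\eta\ge2T_\nu.
\end{equation}

\begin{lemma}\label{lem-point}
The points $\bx_\nu$ converge to a point $\bx\in\R^n$. In state $\nu$, any form
$f=m_0f_0+\dots+m_nf_n$ with linear part $\bq$ satisfies
\begin{equation}\label{e-key}
|f(\bx)|=\frac{|m_0|}{\Delta}+O\Big(\frac{\|\bq\|}{T_{\nu+1}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix with rows $(\bq_i,f_i(\bx_\nu))$, $0\le i\le n$, arises from the
matrix of the basis by column operations, so it has determinant $\pm1$.
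Expanding along the last column gives $f_0(\bx_\nu)=\pm1/\Delta$.

The forms with indices $1,\dots,n$ in state $\nu+1$ all vanish at
$\bx_{\nu+1}$. They also vanish at $\bx_\nu$, except for $mf_r+f_0$, which
takes the value $\pm1/\Delta$. If $U'\in\cU$ is the matrix of state $\nu+1$,
this says that
\[
U'(\bx_\nu-\bx_{\nu+1})=\pm\frac{\be_r}{Y'\Delta}.
\]
Hence $\|\bx_\nu-\bx_{\nu+1}\|\ll1/T_{\nu+1}$. By \eqref{e-T} the limit $\bx$
exists and $\|\bx-\bx_\nu\|\ll1/T_{\nu+1}$. Now \eqref{e-key} follows from
$f(\bx)=m_0f_0(\bx_\nu)+\bq\cdot(\bx-\bx_\nu)$.
\end{proof}

\subsection{Expressing Diophantine properties via the levels}

Throughout this subsection $\bx$ is the point given by Lemma~\ref{lem-point}.

\begin{lemma}\label{lem-theta}
Suppose that $h_1=\min\{h_1,\dots,h_n\}$ in every state, and that
$h_1=\dots=h_n$ in infinitely many states. Then $\Theta(\bx)=c$ and
$\bx\notin\Bad_n$.
\end{lemma}

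\begin{proof}
By \eqref{e-kappa} and \eqref{e-asym},
\begin{equation}\label{e-ratio}
\frac{\|\bq_1\|^n}{\Delta}
=c\,\kappa(U)^{n-1}\prod_{i=2}^n\frac{Y_1}{Y_i}
\ \sim\ c\prod_{i=2}^nK^{h_1^2-h_i^2}\ \le\ c.
\end{equation}

Given a large $N$, take the first state in which $\|\bq_1\|>N$. It was reached
by a move with index $1$, so $\bq_0$ is the previous value of $\bq_1$ and
$0<\|\bq_0\|\le N$. Since $Y_0/T_{\nu+1}=\eta/D=o(1/\Delta)$, formula
\eqref{e-key} gives $|f_0(\bx)|\sim1/\Delta$. Thus
$N^n\psi_\bx(N)\le(1+o(1))\|\bq_1\|^n/\Delta$, and so $\Theta(\bx)\le c$.

Now let $\nu$ run through the states with $h_1=\dots=h_n$. Then
$\|\bq_1\|^n/\Delta\to c$ by \eqref{e-ratio}. The next target exceeds $h_1$, so
$Y_1/Y'\to0$ by \eqref{e-bounds}, and hence
\begin{equation}\label{e-small}
\|\bq_1\|/T_{\nu+1}=o(1/\Delta).
\end{equation}
By \eqref{e-key} we get $|f_1(\bx)|=o(1/\Delta)=o(\|\bq_1\|^{-n})$, so
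$\bx\notin\Bad_n$.

In the same states put $N:=\|\bq_1\|-1$, and let $f=\sum m_if_i$ be an integer
form whose linear part satisfies $0<\|\bq\|\le N$. We claim that $m_0\ne0$ once
$\nu$ is large. Otherwise, as $U\in\cU$,
\[
(1-\delta)\max_{1\le i\le n}|m_i|Y_i\ \le\ \Big\|\sum_{i=1}^nm_iY_i\bu_i\Big\|
=\|\bq\|\ <\ \|\bq_1\|\ \le\ (1+\delta)Y_1.
\]
For $i\ge2$ we have $Y_i/Y_1\to\kappa(U_\infty)>(1+\delta)/(1-\delta)$, which
forces $m_i=0$. Then $\bq=m_1\bq_1$, contrary to $0<\|\bq\|<\|\bq_1\|$. This
proves the claim. Now \eqref{e-key} and \eqref{e-small} give
$\psi_\bx(N)\ge(1-o(1))/\Delta$, and so $\Theta(\bx)\ge c$.
\end{proof}

For a non-zero tuple $\bw$ of $n+1$ non-negative numbers, let $S_k(\bw)$ be the
sum of its $k$ smallest entries, and put $s_k(\bw):=S_k(\bw)/S_{n+1}(\bw)$.

\begin{lemma}\label{lem-exp}
For $1\le k\le n$,
\[
\frac1{1+\omega_{n-k}(\bx)}=\liminf_{\nu\to\infty}s_k(h_0^2,\dots,h_n^2).
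\]
\end{lemma}

\begin{proof}
For $T\ge1$ let $M(T)$ be the minimum of $H(L)\max\{1,T\dist(\bx,L)\}$ over
rational affine subspaces $L$ of codimension $k$. With $T=N^{1+\omega}$, the
system \eqref{e-exp} is solvable exactly when $M(T)\le T^{1/(1+\omega)}$. Hence
\begin{equation}\label{e-M}
\frac1{1+\omega_{n-k}(\bx)}=\liminf_{T\to\infty}\frac{\log M(T)}{\log T}.
\end{equation}
Let $g_T$ be the linear map sending a form $f$ with linear part $\bq$ to
$(\bq,Tf(\bx))$. It has determinant $T$. We let it act on $\wedge^k\R^{n+1}$,
and write $|\cdot|$ for the Euclidean norm on exterior powers.

\noindent\emph{Step 1: heights and distances.}
Let $F=\phi_1\wedge\dots\wedge\phi_k$, where the forms $\phi_i$ are part of a
basis of $\Z^{n+1}$. Write $g_TF=F'+TF''\wedge\be_{n+1}$, where
$F'\in\wedge^k\R^n$ is the product of the linear parts and
$F''\in\wedge^{k-1}\R^n$. Neither depends on $T$, and $g_1$ is invertible, so
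\begin{equation}\label{e-FF}
|g_TF|\asymp|F'|+T|F''|\qquad\text{and}\qquad|F'|+|F''|\asymp|F|\ge1.
\end{equation}
If $F'\ne0$, the common zeros of the $\phi_i$ form a rational affine subspace
$L$ of codimension $k$, and every such subspace arises in this way. We have
$H(L)=|F|$, because a rational subspace of $\R^{n+1}$ and its orthogonal
complement meet $\Z^{n+1}$ in lattices of equal covolume \cite{SchH}.
Furthermore, $|F''|/|F'|$ is the Euclidean distance from $\bx$ to $L$. Indeed,
this ratio depends only on the real span of the $\phi_i$, and for a basis of
that span with orthonormal linear parts it equals
$(\sum_i\phi_i(\bx)^2)^{1/2}$. Thus, when $F'\ne0$,
\begin{equation}\label{e-dist}
|g_TF|\asymp|F'|\max\{1,T\dist(\bx,L)\}\qquad\text{and}\qquad|F'|\ll|F|=H(L).
\end{equation}

\noindent\emph{Step 2: the size of $M(T)$.}
Let $T_\nu\le T\le T_{\nu+1}$ and work in state $\nu$. Put $W_0:=T/D\ge Y_0$
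and $W_i:=Y_i$ for $1\le i\le n$, so that $W_0\cdots W_n=T$. By
\eqref{e-bounds} and \eqref{e-key}, we have $\|g_Tf_i\|\ll W_i$ for
$0\le i\le n$. So the matrix with rows $g_Tf_i/W_i$ has bounded entries and
determinant $\pm1$. Its inverse is therefore bounded too, and the same holds
for the $k$-th exterior powers of both. For $I\subset\{0,\dots,n\}$ with $k$
elements, put $f_I:=\bigwedge_{i\in I}f_i$ and $W_I:=\prod_{i\in I}W_i$. We
have shown that, for all real coefficients $m_I$,
\begin{equation}\label{e-orth}
\Big|g_T\sum_Im_If_I\Big|\asymp\max_I|m_I|W_I.
\end{equation}
Let $W:=\min_IW_I\le T^{k/(n+1)}$. The $f_I$ form a basis of
$\wedge^k\Z^{n+1}$, so \eqref{e-dist} and \eqref{e-orth} give $M(T)\gg W$.
Conversely, take $F=f_I$ with $W_I=W$. By \eqref{e-FF} and \eqref{e-orth},
$|F''|\ll W/T\le T^{-1/(n+1)}$. For large $T$ it follows from \eqref{e-FF} that
$|F'|\asymp|F|$. In particular $F'\ne0$, and \eqref{e-dist} gives
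$M(T)\ll|g_TF|\ll W$. Therefore
\begin{equation}\label{e-logM}
\log M(T)=\log W+O(1)=S_k(\log W_0,\dots,\log W_n)+O(1).
\end{equation}

\noindent\emph{Step 3: the lower limit.}
On $[T_\nu,T_{\nu+1}]$, the quantity $\log W$ is a minimum of affine functions
of $\log T$, and so is concave in $\log T$. Hence $\log W/\log T$ is least at
an endpoint. At $T=T_\nu$ the $W_i$ are the $Y_i$ of state $\nu$. At
$T=T_{\nu+1}$ we have $W_0=Y'$, so they are the $Y_i$ of state $\nu+1$ in some
order. Thus the right hand side of \eqref{e-M} equals
$\liminf_\nu s_k(\log Y_0,\dots,\log Y_n)$. It remains to note that
$\log Y_i=h_i^2\log K+O(1)$ by \eqref{e-bounds}.
\end{proof}

\section{Proof of Theorem~\ref{thm-new}}\label{sec-proof}

Let $\theta_1,\dots,\theta_n$ satisfy \eqref{e-theta}. What remains is a
statement about levels alone.

\begin{lemma}\label{lem-sched}
There is a schedule such that
\begin{itemize}
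\item[{\rm(a)}] $h_1\le\dots\le h_n$ in every state, with equality throughout
in infinitely many states;
\item[{\rm(b)}] $\displaystyle\liminf_{\nu\to\infty}s_k(h_0^2,\dots,h_n^2)=\theta_k$
for $1\le k\le n$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-new} modulo Lemma~\ref{lem-sched}]
Let $\bx$ be the point attached to this schedule. By (a) and
Lemma~\ref{lem-theta}, $\Theta(\bx)=c$ and $\bx\notin\Bad_n$. By (b) and
Lemma~\ref{lem-exp}, $\omega_{n-k}(\bx)=\tau_{n-k}$ for $1\le k\le n$.
\end{proof}

\subsection{Building blocks}\label{sec-blocks}

Suppose that $h_0\le h_1=\dots=h_n=a$. Let $b>a$ be an integer and let
$1\le j\le n$. The \emph{block of type $j$ from $a$ to $b$} consists of the
following moves:
\begin{itemize}
\item[(i)] for each of $v=a+1,\dots,b$ in turn, the moves
$(n,v),(n-1,v),\dots,(j+1,v)$;
\item[(ii)] the single move $(j,b)$;
\item[(iii)] for each of $v=a+1,\dots,b$ in turn, the moves
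$(j-1,v),(j-2,v),\dots,(1,v)$.
\end{itemize}
Stage (i) is empty if $j=n$, and stage (iii) is empty if $j=1$.

These moves are legitimate. Each one raises the level $h_r$ concerned, so we
need only check that its target exceeds $h_0$. This is clear for the first
move. After any move, $h_0$ is less than the target just used. The targets
never decrease, except possibly on passing from (ii) to (iii), and there
$h_0=a$ while the next target is $a+1$.

Throughout the block $h_1\le\dots\le h_n$, and at its end
$h_0<h_1=\dots=h_n=b$. After each of its moves, $(h_0,\dots,h_n)$ differs by at
most $1$ in each entry from a tuple having
\begin{equation}\label{e-model}
j\text{ entries equal to }A\quad\text{and}\quad
n+1-j\text{ entries equal to }B,\qquad a\le A\le B\le b.
\end{equation}
Indeed, after a move with target $v$:
\begin{itemize}
\item in (i), $h_1=\dots=h_j=a$ and the other levels lie in $\{v-1,v\}$, so we
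take $(A,B)=(a,v)$;
\item in (ii), $h_0=\dots=h_{j-1}=a$ and $h_j=\dots=h_n=b$, so we take
$(A,B)=(a,b)$;
\item in (iii), $h_j=\dots=h_n=b$ and the other levels lie in $\{v-1,v\}$, so
we take $(A,B)=(v,b)$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem-sched}}

Since $\theta_j\le j/(n+1)$, we can define $\rho_j\in[1,\infty]$ by
\[
\theta_j=\frac{j}{j+(n+1-j)\rho_j}\qquad(1\le j\le n).
\]
Starting from $a=0$, concatenate blocks of types $1,2,\dots,n,1,2,\dots,n,\dots$,
where a block of type $j$ starting at $a$ ends at
\[
b:=1+\big\lfloor a\min\{a,\sqrt{\rho_j}\}\big\rfloor>a.
\]
This gives a schedule satisfying (a). Along the blocks of type $j$ we have
$a\to\infty$ and $b^2/a^2\to\rho_j$.

Consider the state after a move in a block of type $j$, and let $\bw$ be the
tuple of squares of the entries in \eqref{e-model}. Corresponding entries of
$(h_0^2,\dots,h_n^2)$ and $\bw$ have ratio $1+O(1/a)$. So it suffices to prove
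(b) for $s_k(\bw)$. We have
\begin{equation}\label{e-sj}
s_j(\bw)=\frac{j}{j+(n+1-j)B^2/A^2}\ \ge\ \frac{j}{j+(n+1-j)b^2/a^2}=\theta_j+o(1).
\end{equation}
Together with \eqref{e-theta}, this gives
\begin{align*}
\frac{s_k(\bw)}{k}&=\frac{s_j(\bw)}{j}\ \ge\ \frac{\theta_j}{j}-o(1)
\ \ge\ \frac{\theta_k}{k}-o(1)&&(k\le j),\\[1ex]
\frac{1-s_k(\bw)}{n+1-k}&=\frac{1-s_j(\bw)}{n+1-j}\ \le\ \frac{1-\theta_j}{n+1-j}+o(1)
\ \le\ \frac{1-\theta_k}{n+1-k}+o(1)&&(j\le k\le n).
\end{align*}
In both cases $s_k(\bw)\ge\theta_k-o(1)$. On the other hand, equality holds in
\eqref{e-sj} after the move (ii). So $s_k(\bw)\to\theta_k$ along the moves (ii)
of the blocks of type $k$. This proves (b), and with it
Theorems~\ref{thm-new} and~\ref{thm-old}. \qed

\subsection{Further comment}

The same points give a short proof of Roy's description \cite{RoySpec} of the
spectrum of the exponents. Since $\Theta(\bx)>0$, the numbers $1,x_1,\dots,x_n$
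are linearly independent over $\Q$. Let $\hat\omega_d(\bx)$ be the uniform
exponent, obtained by requiring \eqref{e-exp} for all large $N$. Then
\eqref{e-M} holds for $\hat\omega_{n-k}(\bx)$ with $\limsup$ in place of
$\liminf$. By \eqref{e-logM} this upper limit is at most $k/(n+1)$. That value
is approached at the ends of the blocks of type $n$, where all $n+1$ levels lie
in $\{b-1,b\}$. Hence our points satisfy both $\omega_d(\bx)=\tau_d$ and
$\hat\omega_d(\bx)=\omega_d$ for $0\le d\le n-1$.

\end{document}
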